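\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Rabi Oscillation of High Partial Wave Interacting Atoms beyond the Three-Level Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pair Rabi oscillations in a deep optical lattice have been described by a three-level model, whose wave function overlap $\eta$ is computed with an adjustable cutoff. We treat the problem with all trap levels, for every partial wave $l\ge1$ and every interaction of finite range $R$. The dynamics at arbitrary detuning and Rabi frequency follows from one scalar equation, with an explicit error bound that does not depend on the interaction. At weak coupling we find a light shift that the three-level model misses. At p-wave unitarity it nearly doubles the $\eta^2$ term of the oscillation frequency. We also prove a speed limit: no pulse or field ramp can empty the initial orbital faster than a rate $g_R\propto\omega(R/z_0)^{l-1/2}$, where $\omega$ and $z_0$ are the trap frequency and length. The constant is sharp as $R/z_0\to0$, and the three-level model violates the limit at strong coupling.
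\end{abstract}

\maketitle

\section{Introduction}

Isolating two atoms on a lattice site removes the three-body loss that limits gases with high partial wave interactions. Venu \emph{et al.}\ used this to reach p-wave unitarity with $^{40}$K, and drove two-photon Rabi oscillations between free and interacting pairs~\cite{Venu}. They extracted the overlap $\eta$ of the two motional states from the oscillation frequency by means of a three-level model. Wang and Qi extended that model to every partial wave~\cite{WangQi}.

The undriven pair is well understood. Its spectrum is known for s waves~\cite{Busch} and higher partial waves~\cite{Kanjilal,Stock,Idziaszek}, including range corrections~\cite{Zhang}. For $l\ge1$ the pseudopotential wave function is not square integrable. Pricoupenko showed that its proper norm involves the effective range~\cite{Pricoupenko}, which is constrained by Wigner's causality bound~\cite{Wigner,Hammer}. Reference~\cite{WangQi} instead uses a cutoff, $50\,a_0$ for p waves and $300\,a_0$ for d waves.

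Less is known about the driven pair. For s-wave contact interactions, Rabi-coupled scattering has been solved in free space and in waveguides by summing over dressed spin states~\cite{Bleu,Tononi}, an idea that we also use. For a trapped pair with $l\ge1$, we know of no treatment beyond the three-level model. That model keeps one motional state for each spin state, and its error has not been estimated.

We remove both the truncation and the adjustable cutoff, and obtain three results.
\begin{enumerate}
\item The full dynamics is given by Eqs.~\eqref{eq:secular}--\eqref{eq:Nup}, up to the error~\eqref{eq:error}.
\item The weak coupling limit is Eq.~\eqref{eq:weak}. It differs from that of Refs.~\cite{Venu,WangQi} by a light shift, given in closed form in Eq.~\eqref{eq:zeta}.
\item Every protocol obeys the sharp speed limit~\eqref{eq:speed}.
\end{enumerate}
Our tools are the $R$-matrix division of space~\cite{WignerEisenbud,Lane} and the Mandelstam--Tamm argument~\cite{MT}.

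Section~\ref{sec:two} treats the undriven pair. Section~\ref{sec:lattice} reduces the driven problem to a solvable one and bounds the error. The results are derived in Sec.~\ref{sec:results} and summarized in Sec.~\ref{sec:summary}.

\section{Model}

\subsection{Two-body relative motion in a harmonic potential}\label{sec:two}

We set $\hbar=\mu=\omega=1$, with $\mu$ the reduced mass, so that lengths are in units of $z_0=\sqrt{\hbar/\mu\omega}$. We fix $l\ge1$ and its projection, and use reduced radial functions. Energies are measured from $E_0=l+3/2$. A free pair has the Hamiltonian
\begin{align}
h=-\frac12\partial_r^2+\frac{l(l+1)}{2r^2}+\frac{r^2}{2}-E_0 ,
\end{align}
with eigenvalues $2n$ and eigenfunctions $\phi_n$. The lowest is
\begin{align}
\phi_0=c\,r^{l+1}e^{-r^2/2},\qquad c^2=2/\Gamma(l+3/2).
\end{align}

Two $|\uparrow\rangle$ atoms have a self-adjoint Hamiltonian $H_\uparrow$ that acts as $h$ for $r>R$. In the interior $r\le R$ the interaction may be arbitrarily strong or nonlocal, and may involve closed channels. We assume only that the interior spectrum is discrete. Let $\chi$ project on the interior, and put $\phi_0^>=(1-\chi)\phi_0$ and
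\begin{align}
p=\|\chi\phi_0\|\le\frac{R^{l+3/2}}{\sqrt{\Gamma(l+5/2)}},\qquad T=1-p^2 .
\end{align}

We describe a function just outside $r=R$ by
\begin{align}
B[u]=\frac{u}{\phi_0},\qquad J[u]=\frac12(\phi_0'u-\phi_0u').
\end{align}
For real decaying functions, Green's identity reads
\begin{align}\label{eq:green}
\int_R^\infty(u\,hv-v\,hu)\,dr=J[u]B[v]-B[u]J[v].
\end{align}
The interior identity has the opposite sign.

Let $h_N$ be $h$ on $r>R$ with the boundary condition $J=0$. Call its eigenvalues $\lambda_n$ and its normalized eigenfunctions $e_n$, and put $b_n=B[e_n]$. This boundary condition keeps the lowest level in place: $\lambda_0=0$, $e_0=\phi_0^>/\sqrt T$ and $b_0^2=1/T$. For $n\ge1$, the function $\phi_0(e_n/\phi_0)'$ vanishes at $R$. It solves the oscillator equation of partial wave $l+1$ with eigenvalue $\lambda_n+E_0-1$. That eigenvalue is at least $E_0+1$, so $\lambda_n\ge2$.

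Let $v_x$ be the decaying exterior solution of $hv=xv$ with $J[v_x]=1$. It is proportional to $\phi_0\,\mathcal U(-\nu,l+3/2,r^2)$, where $\nu=x/2$ and $\mathcal U$ is Tricomi's function. Hence
\begin{align}\label{eq:G}
G(x)\equiv B[v_x]=-\frac{\mathcal U(-\nu,l+\frac32,R^2)}{\nu R\,\phi_0(R)^2\,\mathcal U(1-\nu,l+\frac52,R^2)} .
\end{align}
Equation~\eqref{eq:green} gives $\langle e_n|v_x\rangle=b_n/(\lambda_n-x)$, and therefore
\begin{gather}
G(x)=\sum_n\frac{b_n^2}{\lambda_n-x},\qquad \langle\phi_0^>|v_x\rangle=-\frac1x,\label{eq:Gsum}\\
\langle v_x|v_y\rangle=G[x,y]\equiv\frac{G(x)-G(y)}{x-y}.
\end{gather}

Likewise let $w_x$ be the interior solution of $H_\uparrow w=xw$ with $J[w_x]=1$, and put $W(x)=B[w_x]$. The interior identity gives Wigner's inequality
\begin{align}
W'(x)=-\|w_x\|^2\le0 .
\end{align}
The interaction enters only through $W$. If the trap is neglected for $r<R$, then $W=B[u]/J[u]$ with
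\begin{align}\label{eq:phase}
u=r\,[\cos\delta_l(k)\,j_l(kr)-\sin\delta_l(k)\,n_l(kr)],
\end{align}
where $k^2=2(x+E_0)$ and $\delta_l$ is the free-space phase shift. This optional step changes the Hamiltonian by at most $R^2/2$ in norm.

An interacting level $U$ solves $G(U)=W(U)$. Its wave function $\psi$ is $v_U$ joined to $w_U$, divided by $\sqrt{G'(U)-W'(U)}$. The interior contributes at most $p$ to the overlap $\eta=\langle\phi_0|\psi\rangle$, so Eq.~\eqref{eq:Gsum} gives
\begin{align}\label{eq:eta}
\big||\eta|-\eta_R\big|\le p,\qquad \eta_R^{-2}=U^2\,[G'(U)-W'(U)].
\end{align}
Here $R$ is a matching radius, and any value beyond the range may be used. The cutoff prescription of Ref.~\cite{WangQi} is Eq.~\eqref{eq:eta} with $W'$ dropped. For a cutoff beyond the range it is thus, up to $p$, only an upper bound on $|\eta|$.

One more quantity will be needed. Put $G_1(x)=G(x)+1/(Tx)$ and
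\begin{align}\label{eq:gdef}
v^\circ=\sum_{n\ge1}\frac{b_ne_n}{\lambda_n},\qquad g_R^{-2}=TG_1'(0)=T\|v^\circ\|^2 .
\end{align}
Expanding $v_x$ about $x=0$ shows that $hv^\circ=-\phi_0/T$ for $r>R$. Integrating once,
\begin{align}
\Big(\frac{v^\circ}{\phi_0}\Big)'=-\frac{2}{T\phi_0^2}\int_r^\infty\phi_0^2\,dr' .
\end{align}
Thus $v^\circ\simeq2r^{-l}/[c(2l+1)]$ at small $r$, with relative corrections $O(r^2)$. The integration constant, fixed by $v^\circ\perp\phi_0^>$, stays bounded as $R\to0$. The region near $R$ dominates the norm, and
\begin{align}\label{eq:g}
g_R^2=\frac{(2l-1)(2l+1)^2}{2\Gamma(l+3/2)}R^{2l-1}\,[1+O(R)].
\end{align}
The leading term is $6R/\sqrt\pi$ for p waves and $20R^3/\sqrt\pi$ for d waves.

For $|U|\ll1$ the cutoff prescription gives $\eta^2\simeq Tg_R^2/(g_R^2+U^2)$. This approaches unity as $U\to0$ for every small cutoff, so that limit cannot be used to choose one.

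\subsection{Deep optical lattice}\label{sec:lattice}

As in Refs.~\cite{Venu,WangQi}, only the triplet states $|\uparrow\uparrow\rangle$, $|\uparrow\downarrow\rangle$, $|\downarrow\downarrow\rangle$ take part, and only $|\uparrow\uparrow\rangle$ interacts. In the rotating frame,
\begin{align}
H=H_\uparrow\oplus h\oplus h+M,\qquad M=\delta S_z+\Omega_1S_x ,
\end{align}
where $\mathbf S$ is a spin one, $\delta$ is the detuning and $\Omega_1\neq0$ is the single-atom Rabi frequency. Closed channels count as $|\uparrow\uparrow\rangle$ and are not coupled by the RF field. The norm of $M$ is $\bar\Omega=\sqrt{\delta^2+\Omega_1^2}$. The state $\Psi(t)$ starts from $|\downarrow\downarrow\rangle\phi_0$.

We now close the interior to the two noninteracting spin states:
\begin{align}
H_R=H_\uparrow\oplus h_N\oplus h_N+\Pi M\Pi .
\end{align}
Here $\Pi$ removes the interior parts of $|\uparrow\downarrow\rangle$ and $|\downarrow\downarrow\rangle$. Let $\Phi(t)=e^{-iH_Rt}|\downarrow\downarrow\rangle\phi_0^>$. We claim that for every interaction, every $\delta$ and $\Omega_1$, and all $t\ge0$,
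\begin{align}\label{eq:error}
\|\Psi(t)-\Phi(t)\|\le\epsilon(t)\equiv(p+\bar\Omega R^2)(11+15\,\bar\Omega t).
\end{align}
The proof has three steps. For $\gamma>0$, write
\begin{gather}
\sigma=p+\gamma R^2,\qquad K=(h+\gamma)^{-1},\\
\Delta=K-(h_N+\gamma)^{-1}(1-\chi).
\end{gather}

First we show that
\begin{align}\label{eq:step1}
\gamma\|\chi K\|\le\sigma .
\end{align}
The component along $\phi_0$ contributes $p$. On its orthogonal complement $h\ge2$, so $\|(h+E_0)K\|\le(2l+7)/4$ there. The kernel of $(h+E_0)^{-1}$ is positive and is bounded by the trap-free kernel $2r_<^{l+1}r_>^{-l}/(2l+1)$. The Hilbert--Schmidt norm of the latter gives
\begin{align}
\|\chi(h+E_0)^{-1}\|^2\le\frac{2R^4}{(2l-1)(2l+1)(2l+3)} .
\end{align}
The product of the two norms is below $R^2$ for all $l\ge1$, which proves Eq.~\eqref{eq:step1}.

Next we show that
\begin{align}\label{eq:step2}
\gamma\|\Delta\|\le\tfrac53\,\sigma\qquad\text{if }\sigma\le\tfrac14 .
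\end{align}
On interior functions $\Delta=K$, and Eq.~\eqref{eq:step1} applies. For an exterior function $f$, put $u=(h_N+\gamma)^{-1}f$ and $q=B[u]\chi\phi_0$. Since $J[u]=0$, the sum $u+q$ has a continuous derivative, and $(h+\gamma)(u+q)=f+\gamma q$. Therefore
\begin{align}
\Delta f=q-\gamma Kq .
\end{align}
Because $0\le\gamma K\le1$, we have $\|\Delta f\|\le\|q\|$. The interior part of the same identity is $q=\chi Kf+\gamma\chi Kq$, so $\gamma\|q\|\le\sigma\|f\|/(1-\sigma)$. Combining the two regions gives $\gamma\|\Delta\|\le\sigma\sqrt{1+(1-\sigma)^{-2}}$, and Eq.~\eqref{eq:step2} follows.

Finally we compare the two evolutions, taking $\gamma=\bar\Omega$. We may assume $\sigma\le1/4$, since otherwise $\epsilon>2$. Let $P$ project on $|\uparrow\uparrow\rangle$, and define
\begin{align}
Y=(i\partial_t-M)\Phi,\qquad X=(1-P)(Y+\gamma\Phi).
\end{align}
The equation of motion for $\Phi$ says that $PY=H_\uparrow P\Phi$ and $(1-\chi)X=(h_N+\gamma)(1-P)\Phi$. Hence
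\begin{align}
\tilde\Phi\equiv P\Phi+KX=\Phi+\xi,\qquad \xi=\Delta X .
\end{align}
This state lies in the domain of $H$ and satisfies $(H-M)\tilde\Phi=Y-\gamma\xi$. It follows that
\begin{align}\label{eq:residual}
(i\partial_t-H)\tilde\Phi=(i\partial_t-M+\gamma)\xi .
\end{align}

Two RF photons are needed to reach $|\uparrow\uparrow\rangle$, and $h_N\phi_0^>=0$. So $H_R^k\Phi(0)=M^k\Phi(0)$ for $k=1,2$, which gives $\|\partial_t^k\Phi\|\le\gamma^k$ at all times, whatever $H_\uparrow$ is. Thus $\|X\|\le3\gamma$ and $\|\partial_tX\|\le3\gamma^2$. The right side of Eq.~\eqref{eq:residual} then has norm at most $9\gamma^2\|\Delta\|$. Duhamel's formula, with $\|\Psi(0)-\Phi(0)\|=p$, yields
\begin{align}
\|\Psi(t)-\Phi(t)\|\le p+\gamma\|\Delta\|(6+9\gamma t).
\end{align}
Together with Eq.~\eqref{eq:step2}, this proves Eq.~\eqref{eq:error}. Using the free-space form~\eqref{eq:phase} of $W$ adds at most $R^2t/2$ to $\epsilon$.

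\section{Results}\label{sec:results}

\subsection{Rabi oscillation at arbitrary coupling}

The Hamiltonian $H_R$ can be solved exactly. Let $M|s\rangle=s\bar\Omega|s\rangle$ with $s=0,\pm1$, and choose $a_s=\langle s|\uparrow\uparrow\rangle$ real. Then
\begin{align}
a_{\pm1}^2=\frac14\Big(1\pm\frac{\delta}{\bar\Omega}\Big)^2,\qquad a_0^2=\frac{\Omega_1^2}{2\bar\Omega^2}.
\end{align}
In the exterior the dressed states decouple, so an eigenstate of energy $z$ is a combination of the $|s\rangle v_{z-s\bar\Omega}$. The value of $J$ must vanish in $|\uparrow\downarrow\rangle$ and $|\downarrow\downarrow\rangle$. This fixes the eigenstate to be
\begin{align}
\Phi_z=\begin{cases}\sum_sa_s|s\rangle\,v_{z-s\bar\Omega},&r>R,\\ |\uparrow\uparrow\rangle\,w_{z-\delta},&r<R.\end{cases}
\end{align}
Matching $B$ in the state $|\uparrow\uparrow\rangle$ leaves one equation,
\begin{align}\label{eq:secular}
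D(z)\equiv\sum_sa_s^2\,G(z-s\bar\Omega)-W(z-\delta)=0 .
\end{align}

We have $\|\Phi_z\|^2=D'(z)>0$, so exactly one root $z_j$ lies between consecutive poles of $D$. Suppose that the poles of the four terms are distinct; other cases follow by continuity. An eigenstate with $J=0$ in all three spin states cannot then match a nonzero $B$. It is confined to the interior and is orthogonal to $\Phi(0)$. The roots of $D$ therefore give all the states that we need.

By Eq.~\eqref{eq:Gsum}, $\langle\Phi(0)|\Phi_z\rangle=-\langle\downarrow\downarrow|(z-M)^{-1}|\uparrow\uparrow\rangle$. Inverting this $3\times3$ matrix gives
\begin{gather}
\Phi(t)=\sum_jC_j\,e^{-iz_jt}\,\Phi_{z_j},\\
C_j=-\frac{\Omega_1^2}{2z_j(z_j^2-\bar\Omega^2)D'(z_j)} .
\end{gather}
The number of $|\downarrow\rangle$ atoms is $1-S_z$, which vanishes on the interior part of $\Phi$. The measured signal is therefore
\begin{widetext}
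\begin{align}\label{eq:Nup}
N_\uparrow(t)=2-\sum_{j,k}C_jC_k\cos[(z_j-z_k)t]\sum_{s,s'}a_sa_{s'}\langle s|1-S_z|s'\rangle\,G[z_j-s\bar\Omega,\,z_k-s'\bar\Omega],
\end{align}
\end{widetext}
with an error of at most $4\epsilon(t)$. This replaces the three-frequency formula of Refs.~\cite{Venu,WangQi}. For $\bar\Omega\sim g_R$ and $t\sim1/g_R$, the error is $O(R^{l+3/2})$.

The radius $R$ drops out when it is small. Kummer's connection formula~\cite{DLMF} gives $v_x\propto u_{\rm s}+F(x)u_{\rm r}$, where
\begin{gather}
u_{\rm r}=\phi_0\,{}_1F_1(-\nu;l+\tfrac32;r^2),\\
u_{\rm s}=\frac{\Gamma(l+\frac12)\,\phi_0}{2r^{2l+1}}\,{}_1F_1(-\nu-l-\tfrac12;\tfrac12-l;r^2),\\
F(x)=\frac{\Gamma(-l-\frac12)\,\Gamma(-\nu)}{2\,\Gamma(-\nu-l-\frac12)} .
\end{gather}
These satisfy $J[u_{\rm s}]=1+O(R^2)$, $J[u_{\rm r}]=O(R^{2l+3})$ and $J[u_{\rm s}]B[u_{\rm r}]-B[u_{\rm s}]J[u_{\rm r}]=1$. Away from the poles of $F$ it follows that
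\begin{align}\label{eq:GS}
G=\Sigma+F\,[1+O(R^2)],\qquad \Sigma=B[u_{\rm s}]/J[u_{\rm s}].
\end{align}
The same steps for Eq.~\eqref{eq:phase} give $W=\Sigma_0+\Lambda[1+O(R^2)]$, where $\Sigma_0$ is the trap-free counterpart of $\Sigma$ and
\begin{align}
\Lambda(x)=\frac{\sqrt\pi\,k^{2l+1}\cot\delta_l(k)}{2^{l+1}(2l+1)!!}.
\end{align}
Here we assume $\Lambda=O(R^{1-2l})$ in a fixed complex neighborhood of the energies considered. This describes a resonance that is not much narrower than causality allows.

The trap first changes the power series at relative order $r^4$. So $\Sigma$ and $\Sigma_0$ equal the same linear function of $x$, up to $O(R^{3-2l})$. That function cancels in $D$, because $\sum_sa_s^2(z-s\bar\Omega)=z-\delta$. We obtain
\begin{align}\label{eq:free}
D(z)=\sum_sa_s^2F(z-s\bar\Omega)-\Lambda(z-\delta)+O(R^{3-2l}).
\end{align}
At $\Omega_1=0$ this gives the known spectrum~\cite{Stock}. The remainder is smaller than $D'\gtrsim R^{1-2l}$ by a factor $R^2$, and for p waves it vanishes as $R\to0$.

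For $k^3\cot\delta_1=-1/v_p-k^2/R_p$, Eq.~\eqref{eq:eta} becomes
\begin{align}\label{eq:etap}
\eta^{-2}\simeq U^2\Big[F'(U)+\frac{\sqrt\pi}{6R_p}\Big],
\end{align}
in line with the regularized norm of Ref.~\cite{Pricoupenko}. The cutoff prescription gives the same expression with the cutoff in place of $R_p$. For $^{40}$K one has $R_p\approx47\,a_0$~\cite{ZNU}, which explains why $50\,a_0$ works.

\subsection{Weak coupling limit}

The bound~\eqref{eq:error} is not uniform on the slow two-photon time scale $|U|/\Omega_1^2$, so we treat this limit directly from $H$. Let $U$ be a simple eigenvalue of $H_\uparrow$ with $0<|U|\le2$, and set $\delta=-U/2$ as in Refs.~\cite{Venu,WangQi}.

At $\Omega_1=0$ the states $|\downarrow\downarrow\rangle\phi_0$ and $|\uparrow\uparrow\rangle\psi$ form an isolated doublet at energy $U/2$. The first couples only to $|\uparrow\downarrow\rangle\phi_0$. The second couples to every $|\uparrow\downarrow\rangle\phi_n$, with amplitude $\Omega_1\eta_n/\sqrt2$, where $\eta_n=\langle\phi_n|\psi\rangle$. We take $\eta$ real. Degenerate perturbation theory gives
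\begin{align}
H_{\rm eff}=\frac{\Omega_1^2}{U}\begin{pmatrix}1&\eta\\ \eta&\eta^2-\zeta\end{pmatrix},\quad \zeta=\sum_{n\ge1}\frac{U|\eta_n|^2}{4n-U}.
\end{align}
As $\Omega_1\to0$ at fixed $\Omega_1^2t$,
\begin{gather}\label{eq:weak}
N_\uparrow(t)\to\frac{8\eta^2}{\kappa^2}\sin^2\frac{\kappa\,\Omega_1^2t}{2U},\\
\kappa=\sqrt{(1-\eta^2+\zeta)^2+4\eta^2}.
\end{gather}
The three-level model is the case $\zeta=0$, with $\kappa=1+\eta^2$. The light shift $\zeta$ enters at the same order in $\Omega_1$ as the terms that are kept, so a weaker drive does not remove it. Full contrast is obtained by adding $\Omega_1^2(1-\eta^2+\zeta)/(2U)$ to $\delta$.

To sum the series, write
\begin{align}
\eta^2-\zeta=-\frac U2\,\langle\psi|(h-U/2)^{-1}|\psi\rangle ,
\end{align}
where only the open channel enters, and replace $h$ by $h_N$. For $U<0$, Eq.~\eqref{eq:step2} with $\gamma=|U|/2$ bounds the error by $5\sigma/3$. For $U>0$, the resolvent identity multiplies $\Delta$ on each side by an operator of norm at most $3$, because $(\lambda+\gamma)/|\lambda-\gamma|\le3$ for $\lambda=0$ and for $\lambda\ge2$. The error is then at most $15\sigma$.

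After the replacement the matrix element equals
\begin{align}
\eta_R^2U^2\sum_n\frac{b_n^2}{(\lambda_n-U)^2(\lambda_n-U/2)} .
\end{align}
Partial fractions and Eq.~\eqref{eq:Gsum} give, uniformly in the interaction,
\begin{align}\label{eq:zeta}
\zeta={}&\eta^2_R\big\{1+U\,[UG'(U)-2G(U)+2G(U/2)]\big\}\nonumber\\
&+O(p+|U|R^2).
\end{align}

A linear function drops out of the square bracket. For p waves at fixed $U\ne0,2$ we have $\eta_R^2=O(R)$. By Eq.~\eqref{eq:GS} we may then replace $G$ by $F$, with a total error $O(R^2)$.

At p-wave unitarity in the upper branch, $U=1$, and
\begin{align}
F(1)=0,\quad F'(1)=\frac{4\pi}{3},\quad F(\tfrac12)=-\frac{7\sqrt\pi\,\Gamma(\frac34)}{2\,\Gamma(\frac14)} .
\end{align}
Up to $O(R^2)$, therefore,
\begin{gather}
\zeta=\Big[1+\frac{4\pi}{3}-\frac{7\sqrt\pi\,\Gamma(\frac34)}{\Gamma(\frac14)}\Big]\eta^2\approx0.995\,\eta^2,\\
\kappa\approx1+1.995\,\eta^2 .
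\end{gather}
Inverting this frequency with $\kappa=1+\eta^2$ overestimates $|\eta|$ by a factor $1.41$, when $R^2\ll\eta^2\ll1$.

For $^{40}$K at $\omega=2\pi\times129$~kHz, $z_0\approx1180\,a_0$, and Eq.~\eqref{eq:etap} gives $|\eta|\approx0.29$ at unitarity. Then $\kappa\approx1.16$, compared with $1.09$ in the three-level model.

\subsection{Speed limit}

We now allow any time-dependent spin Hamiltonian $M(t)$, and any time-dependent interaction of range $R$ in all three spin states. The pair starts in the orbital $\phi_0$. Let $\cos^2\theta(t)$ be the probability that it is still in $\phi_0$, summed over spin. Then
\begin{align}\label{eq:speed}
\theta(t)\le g_Rt+\frac{g_R+2p}{\sqrt T}.
\end{align}

The idea is to construct an orbital close to $\phi_0$ on which no interaction acts. With $h_N^{-1}$ taken on the complement of $\phi_0^>$, define
\begin{align}
u=\phi_0^>-\frac{h_N^{-1}v^\circ}{\|v^\circ\|^2},\qquad \tilde\phi=\frac{u}{\|u\|}.
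\end{align}
By construction $J[u]=0$. Also $B[u]=0$, because $B[h_N^{-1}v^\circ]=\sum_{n\ge1}b_n^2/\lambda_n^2=\|v^\circ\|^2$. So $\tilde\phi$ and its derivative vanish at $R$. Continued by zero into the interior, $\tilde\phi$ does not feel any interaction of range $R$.

We have $\|hu\|=1/\|v^\circ\|=\sqrt T g_R$ and $\|u\|\ge\sqrt T$, so $\|h\tilde\phi\|\le g_R$. Since $\lambda_n\ge2$, we also have $\|u-\phi_0^>\|\le\sqrt Tg_R/2$. The angle $\alpha$ between $\tilde\phi$ and $\phi_0$ therefore obeys
\begin{align}
\tan^2\alpha=\frac{\|u\|^2-T^2}{T^2}\le\frac{p^2+g_R^2/4}{T}.
\end{align}

Let $\tilde P$ project on the orbital $\tilde\phi$, and put $\cos\tilde\theta=\|\tilde P\Psi\|$. The projector commutes with $M(t)$, so $\|(1-\tilde P)H(t)\tilde P\|\le g_R$. Hence
\begin{align}
\Big|\frac{d}{dt}\cos^2\tilde\theta\Big|\le2g_R\cos\tilde\theta\sin\tilde\theta ,
\end{align}
and $\tilde\theta(t)\le\alpha+g_Rt$. With $\theta\le\tilde\theta+\alpha$, this proves Eq.~\eqref{eq:speed}. If the potential has a tail $V_{\rm t}$ beyond $R$, the same proof adds $\|V_{\rm t}\tilde\phi\|$ to the rate.

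The rate $g_R$ cannot be lowered as $R\to0$. Take for $H_\uparrow$ an impenetrable shell with the exterior boundary condition $B=G_1(0)J$, so that $W=G_1(0)$ is constant. Its levels solve
\begin{align}
\frac{1}{Tx}=x\sum_{n\ge1}\frac{b_n^2}{\lambda_n(\lambda_n-x)}=\frac{x\,[1+O(x)]}{Tg_R^2}.
\end{align}
Two of them lie at $\pm g_R[1+O(g_R)]$. By Eq.~\eqref{eq:eta}, each carries the weight $1/2+O(g_R)$ of $\phi_0$.

A resonant $\pi$ pulse of unit duration takes $|\downarrow\downarrow\rangle\phi_0$ to $|\uparrow\uparrow\rangle\phi_0$ with an error $O(g_R)$, since $\|h\tilde\phi\|\le g_R$ and $\alpha=O(g_R)$. After the pulse, the amplitude to remain in $\phi_0$ is $\cos(g_Rt)+O(g_R)$ for $t\le\pi/(2g_R)$. The shortest time in which any protocol and any interaction can empty the orbital, up to an amplitude $O(g_R)$, is therefore
\begin{align}
t_{\min}=\frac{\pi}{2g_R}\,[1+O(g_R)].
\end{align}
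This is a dynamical counterpart of the causality bound on the effective range~\cite{Wigner,Hammer}.

The three-level model has no such limit. For $\Omega_1\gg|U|$ it transfers the population $4\eta^2/(1+\eta^2)^2$ to $\psi$ in the time $\pi\sqrt{2/(1+\eta^2)}/\Omega_1$. At $\eta^2=1/3$ it thus removes half of the pairs from $\phi_0$ in a time below $4/\Omega_1$. For small $R$, Eq.~\eqref{eq:speed} requires at least about $\pi/(4g_R)$. The model therefore fails when $\Omega_1\gg g_R$, even if $\Omega_1$ is far below the trap frequency.

This matters most for high partial waves. For a d-wave $^{41}$K pair at $\omega=2\pi\times129$~kHz and an illustrative range $R=100\,a_0$, Eq.~\eqref{eq:g} gives $g_R\approx2\pi\times11$~kHz. This is already comparable to the value $\Omega_1=2\pi\times8.83$~kHz of Ref.~\cite{Venu}.

\section{Summary}\label{sec:summary}

We have reduced the Rabi oscillation of a trapped pair in any partial wave $l\ge1$ to one scalar equation. It includes all trap levels, needs no adjustable cutoff, and has an error bound that holds for all interactions of range $R$. At weak coupling, the excited trap levels produce a light shift that changes the overlap inferred at p-wave unitarity by about $40\%$. At strong coupling, causality limits the conversion rate to $g_R$.

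We have assumed an isotropic harmonic trap and neglected two-body loss. The solution~\eqref{eq:Nup} also assumes a strictly finite range and interaction in one spin state only, and the constants in Eq.~\eqref{eq:error} are not optimized. The numbers for potassium are evaluations of our formulas. A comparison with data should also include the van der Waals tail and the anharmonicity of the lattice.

\end{document}
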